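\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\title{Regular foliations on rationally connected threefolds with pseudo-effective anticanonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\maketitle

\begin{abstract}
Touzet's conjecture predicts that a regular foliation on a rationally connected manifold comes from a smooth morphism with rationally connected fibers. Figueredo proved it for foliations of codimension one on threefolds with nef anticanonical class. We prove it for foliations of every codimension on threefolds whose anticanonical class is only pseudo-effective. On an arbitrary rationally connected threefold $X$, we show that a counterexample $\F$ of rank one must have $K_\F$ nef and $K_X\cdot K_\F^2>0$. We also settle the case of rank one on fourfolds with nef anticanonical class.

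\vspace{0.5cm}

\noindent\textbf{Keywords}: Regular foliation, rationally connected manifold, adjunction theory, Bogomolov inequality \\ \textbf{Classification}: 14M22 (Primary), 37F75, 14E30 (Secondary)
\end{abstract}

\section{Introduction}

A regular foliation on a complex projective manifold $X$ is an involutive subbundle $\F\subset T_X$. Its canonical class is $K_\F=\det(\F^*)$ and its normal bundle is $N_\F=T_X/\F$. The simplest examples are the relative tangent bundles of smooth morphisms, and we then say that the morphism induces $\F$. On rational surfaces there are no other examples.

\begin{thm}[\cite{Bru97}]\label{thm:brunella}
A regular foliation of rank one on a rational surface is induced by a smooth morphism with fiber $\PP^1$.
\end{thm}

The expected generalization is the following (see \cite{Dru17a,Fig21}).

\begin{conj}[Touzet]\label{conj}
Every regular foliation on a rationally connected projective manifold is induced by a smooth morphism with rationally connected fibers.
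\end{conj}

Druel \cite{Dru17a} proved the conjecture when $-K_X$ is nef and big. Under the same hypothesis, \cite[Theorem 2.5]{DPPT26} treats foliations of codimension one that are singular in codimension at least three. In dimension three, Figueredo removed the bigness assumption for foliations of codimension one. He used Spicer's foliated Minimal Model Program \cite{Spi20}, which has since been developed in higher dimension in \cite{CS26}.

\begin{thm}[{\cite[Theorem 1.4 and Corollary 3.2]{Fig21}}]\label{thm:figueredo}
Conjecture \ref{conj} holds for a regular foliation $\F$ of codimension one on a rationally connected threefold $X$ if $-K_X$ is nef, and also if $K_\F$ is not pseudo-effective.
\end{thm}

Our main result removes the restriction on the codimension, and replaces nefness of $-K_X$ by pseudo-effectivity.

\begin{thm}\label{thm:main}
Let $X$ be a smooth rationally connected projective threefold with $-K_X$ pseudo-effective. Then every regular foliation on $X$ is induced by a smooth morphism with rationally connected fibers.
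\end{thm}

This applies whenever a multiple of $-K_X$ has a nonzero section, however singular or non-reduced its divisor may be. For instance, it covers all smooth projective toric threefolds, and the blow-up of $\PP^3$ at any number of points of a quadric. For foliations by curves we prove a statement that assumes nothing about $K_X$.

\begin{thm}\label{thm:rankone}
Let $\F$ be a regular foliation of rank one on a smooth rationally connected projective threefold $X$. Then either $\F$ is induced by a smooth morphism with fiber $\PP^1$, or $K_\F$ is nef and $K_X\cdot K_\F^2>0$.
\end{thm}

We also obtain a case of the conjecture in dimension four.

\begin{thm}\label{thm:fourfold}
Let $X$ be a smooth rationally connected projective fourfold with $-K_X$ nef. Then every regular foliation of rank one on $X$ is induced by a smooth morphism with fiber $\PP^1$.
\end{thm}

We do not prove the whole conjecture in dimension three: we have not been able to exclude the second alternative of theorem \ref{thm:rankone}. Remark \ref{rmk:fake} shows that the Chern number identities we use are compatible with it.

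Here is the idea of the proof. Let $\F$ have rank one, and suppose that $L=K_\F$ is nef with $K_X\cdot L^2\le0$. Bott's vanishing theorem and the equality $\chi(\OO_X)=1$ give an exact formula for $L\cdot c_2(X)$, and we contradict it by bounding $c_2(X)$ from below. When $-K_X$ is nef, such a bound is provided by Ou's theorem that $T_X$ is generically nef \cite{Ou23}. That theorem fails when $-K_X$ is only pseudo-effective, so we use the adjoint divisors $K_X+tL$ instead. If $K_X+L$ is big, the positive subsheaves of $T_X$ have small slope, and Bogomolov's inequality suffices. Otherwise adjunction theory produces a fibration, on which we compute directly. Estimating $c_2$ through a Harder--Narasimhan filtration is Miyaoka's method \cite{Miy87}; it was combined with adjunction theory by H\"oring \cite{Hor12}, in a different problem.

In codimension one we run Spicer's program, as Figueredo does. We show that a model with $K_\F$ nef would have nef anticanonical class, and then apply theorem \ref{thm:figueredo}.

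\section{Preliminaries}

This section recalls what we need about foliations and extremal rays. It then gives two estimates for tangent bundles, and describes the contractions on which $K_\F$ is trivial.

Manifolds are complex and projective, and $e(\cdot)$ is the topological Euler characteristic. A rationally connected manifold $X$ has $\chi(\OO_X)=1$, so in dimension three $-K_X\cdot c_2(X)=24$. Restriction to very free rational curves shows that $K_X$ is not pseudo-effective, and that every map from a pseudo-effective line bundle to $\Omega^1_X$ is zero (see \cite[IV.3]{Kol96}).

On a threefold, the Hodge index theorem says that for $H$ ample the form $(\xi,\xi')\mapsto H\cdot\xi\cdot\xi'$ on $N^1(X)_{\mathbb R}$ has signature $(1,\rho(X)-1)$. Passing to the limit, for nef classes $L,P$ and any class $\xi$ we get
\begin{equation}\label{eq:hodge}
(L\cdot\xi^2)(L\cdot P^2)\le (L\cdot P\cdot\xi)^2.
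\end{equation}

\subsubsection*{Holomorphic foliations}

\begin{thm}[Bott, see \cite{BB72}]\label{thm:bott}
If $\F$ is regular of codimension $q$, every monomial of degree greater than $q$ in the Chern classes of $N_\F$ vanishes in $H^*(X,\mathbb C)$.
\end{thm}

\begin{rmk}\label{rmk:bott}
Let $\F$ be regular of codimension one. The Bott connection makes $N_\F$ numerically trivial on each compact submanifold tangent to $\F$. If a smooth rational curve $\ell$ is not tangent to $\F$, the map $T_\ell\to N_\F|_\ell$ is nonzero. Hence $N_\F\cdot\ell>0$ implies $N_\F\cdot\ell\ge2$. An invariant prime divisor $\Xi$ is a compact leaf with normal bundle $N_\F|_\Xi$, so $\Xi^2\equiv0$.
\end{rmk}

\begin{thm}[\cite{BM16}, {\cite[Theorem 1]{KST07}, \cite[Corollary 2.11]{Hor07}}]\label{thm:bm}
If $\F$ is regular of rank one and $K_\F$ is not nef, then $\F$ is induced by a smooth morphism with fiber $\PP^1$.
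\end{thm}

Indeed, $\F$ is ample on some curve. The first two references give a rational leaf, which is compact by regularity, and the third gives the morphism.

\begin{thm}[\cite{Spi20}, see also {\cite[\S2]{Fig21}}]\label{thm:spicer}
Let $\F$ be a regular foliation of codimension one on a threefold $X$, with $K_\F$ pseudo-effective. There is a composition $X\to Y$ of blow-ups of smooth curves in smooth threefolds such that the induced foliation on $Y$ is regular and has nef canonical class.
\end{thm}

\subsubsection*{Extremal contractions}

We use the cone, contraction and base point free theorems as in \cite{KM98}. The length $l(R)$ of a $K_X$-negative extremal ray $R$ is the least anticanonical degree of a rational curve in $R$.

\begin{thm}[\cite{Mor82}]\label{thm:mori}
Let $\varphi\colon X\to Y$ be the contraction of a $K_X$-negative extremal ray $R$ of a smooth threefold. Then $l(R)\le4$, and one of the following holds.
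\begin{itemize}
\item[(a)] $Y$ is smooth, $\varphi$ is the blow-up of a smooth curve, and $l(R)=1$.
\item[(b)] $Y$ is smooth, $\varphi$ is the blow-up of a point, and $l(R)=2$.
\item[(c)] $\varphi$ contracts a divisor to a singular point, and $l(R)=1$.
\item[(d)] $\varphi$ is a conic bundle over a smooth surface. Either $\varphi$ is smooth, or $R$ contains a smooth rational curve of anticanonical degree one.
\item[(e)] $Y$ is a smooth curve or a point.
\end{itemize}
\end{thm}

\subsubsection*{Slopes of the tangent bundle}

Let $\alpha$ be a nonzero movable curve class on a smooth threefold $X$. By the \emph{$\alpha$-slopes of $T_X$} we mean the slopes $\mu_1\ge\mu_2\ge\mu_3$ of the graded pieces of its Harder--Narasimhan filtration, each repeated according to the rank of the piece. Thus $\mu_1+\mu_2+\mu_3=-K_X\cdot\alpha$. We call a nonzero term of the filtration \emph{positive} if all its slopes are positive.

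We need two known results. In both, the foliation may be singular.

\begin{thm}[\cite{CP19}, see {\cite[Proposition 2.2]{Ou23}}]\label{thm:cp}
A positive term of the Harder--Narasimhan filtration of $T_X$ is the foliation induced by a dominant rational map.
\end{thm}

\begin{thm}[{\cite[Proposition 4.1]{Dru17b}, see \cite[Proposition 3.1]{Ou23}}]\label{thm:druel}
Let $f\colon W\to Z$ be a surjective morphism of manifolds with general fiber $G$, and let $\G$ be the foliation it induces. Let $\Delta$ be an effective $\mathbb Q$-divisor on $W$. If $(G,\Delta|_G)$ is log canonical and $\kappa(K_G+\Delta|_G)\ge0$, then $K_\G+\Delta$ is pseudo-effective.
\end{thm}

\begin{lem}\label{lem:slopes}
Let $L$ be a nef Cartier divisor on a smooth threefold $X$, and let $\G$ be a positive term of the Harder--Narasimhan filtration of $T_X$.
\begin{enumerate}
\item If $K_X+sL$ is pseudo-effective for a rational $s>0$, so is $K_\G+sL$.
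\item Suppose $K_X+L$ is big. If $\G$ has rank one, then $K_\G+\frac23L$ is pseudo-effective. If $\G$ has rank two, then $K_\G+\frac34L$ is pseudo-effective.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\G\neq T_X$. By theorem \ref{thm:cp} there are a birational morphism $\nu\colon W\to X$ and a fibration $f\colon W\to Z$ of manifolds inducing $\G$. Let $G$ be a very general fiber and put $L_G=\nu^*L|_G$.

Suppose $K_G+sL_G$ is pseudo-effective. For $H$ ample on $W$ and rational $\varepsilon>0$, apply theorem \ref{thm:druel} to a general effective $\Delta\sim_{\mathbb Q}s\nu^*L+\varepsilon H$. Pushing forward to $X$ and letting $\varepsilon\to0$, we see that $K_\G+sL$ is pseudo-effective.

Since $K_W-\nu^*K_X$ is effective, $K_G+sL_G$ is pseudo-effective, respectively big, whenever $K_X+sL$ is. This proves (1), and shows that in (2) the divisor $K_G+L_G$ is big. If $G$ is a curve, then either $g(G)\geq 1$ or $\deg L_G\ge3$. In both cases $\deg(K_G+\frac23L_G)\ge0$.

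If $G$ is a surface, suppose that $K_G+\frac34L_G$ is not pseudo-effective. Contract, one after another, the $(-1)$-curves on which it is negative. At each step the image of $L_G$ is nef and Cartier, the image of $K_G+L_G$ is big, and the image of $K_G+\frac34L_G$ is not pseudo-effective. By the cone theorem we end either with $\PP^2$ and $\frac34\deg L_G<3$, or with a ruled surface with fiber $\ell$ and $\frac34L_G\cdot\ell<2$. Thus $\deg L_G\le3$ or $L_G\cdot\ell\le2$. Both contradict the bigness of $K_G+L_G$.
\end{proof}

\subsubsection*{Lower bounds for the second Chern class}

We use Bogomolov's inequality for nef polarizations.

\begin{thm}[{\cite[Theorem 3.2]{Lan04}}]\label{thm:bogomolov}
Let $L,P$ be nef $\mathbb Q$-divisors on a smooth threefold with $L\cdot P\not\equiv0$. If $\mathcal E$ is a torsion free sheaf of rank $k$, semistable with respect to $L\cdot P$, then $L\cdot\big(2k\,c_2(\mathcal E)-(k-1)c_1(\mathcal E)^2\big)\ge0$.
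\end{thm}

The following consequence is standard (compare \cite{Miy87,Lan04}).

\begin{lem}\label{lem:c2}
Let $L,P$ be nef $\mathbb Q$-divisors on a smooth threefold $X$ with $v=L\cdot P^2>0$. Let $\mu_i$ be the slopes of $T_X$ with respect to $\alpha=L\cdot P$. Then
\[2L\cdot c_2(X)\ \ge\ \frac23\,L\cdot K_X^2+\frac{(K_X\cdot\alpha)^2}{3v}-\frac{\mu_1^2+\mu_2^2+\mu_3^2}{v}.\]
\end{lem}

\begin{proof}
Let $\mathcal E_j$ be the graded pieces, of ranks $k_j$. Write $c_1(\mathcal E_j)/k_j=-K_X/3+\xi_j$, so that $\sum k_j\xi_j=0$. Additivity of $\mathrm{ch}_2$ and theorem \ref{thm:bogomolov} give
\[L\cdot\big(K_X^2-2c_2(X)\big)\le\sum_j\frac{L\cdot c_1(\mathcal E_j)^2}{k_j}=\frac13L\cdot K_X^2+\sum_jk_j\,L\cdot\xi_j^2.\]
By \eqref{eq:hodge}, the last sum is at most
\[\frac1v\sum_jk_j(\xi_j\cdot\alpha)^2=\frac1v\Big(\mu_1^2+\mu_2^2+\mu_3^2-\frac13(K_X\cdot\alpha)^2\Big).\qedhere\]
\end{proof}

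In dimension four we use Ou's theorem instead.

\begin{thm}[{\cite[Corollary 1.5]{Ou23}}]\label{thm:ou}
If $X$ is a manifold of dimension $n$ with $-K_X$ nef, then $c_2(X)\cdot H_1\cdots H_{n-2}\ge0$ for all nef divisors $H_1,\dots,H_{n-2}$.
\end{thm}

\subsubsection*{Mori contractions and regular foliations of rank one}

\begin{lem}\label{lem:trivialray}
Let $\F$ be a regular foliation of rank one on a rationally connected threefold $X$, with $K_\F$ nef. Let $\varphi\colon X\to Y$ be the contraction of a $K_X$-negative extremal ray on which $K_\F$ vanishes. Then $\varphi$ is of type (a) in theorem \ref{thm:mori}, and $Y$ carries a regular foliation $\F_Y$ of rank one with $K_\F=\varphi^*K_{\F_Y}$.
\end{lem}

\begin{proof}
By the contraction theorem, $K_\F=\varphi^*L_Y$ for a nef line bundle $L_Y$. Let $U\subset Y$ be an affine open set on which $L_Y$ is trivial. On $\varphi^{-1}(U)$ the foliation is generated by a vector field $v$ without zeros. Since $\varphi_*\OO_X=\OO_Y$, it induces a derivation $w$ of $\OO_U$.

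We claim that the flow of $v$ preserves no fiber of $\varphi$ over $U$. Suppose it preserves $F=\varphi^{-1}(y)_{\rm red}$. As $F$ is compact, we get an action of $\mathbb C$ on $F$. It lifts to the ample line bundle $-K_X|_F$, so it is induced by a linear action on a projective space containing $F$. The Zariski closure of this one-parameter group is connected and commutative, and it preserves $F$. By Borel's theorem it has a fixed point in $F$. This point is a zero of $v$, which proves the claim.

In particular $Y$ is not a point. Also $\varphi$ does not contract a divisor to a point $y$. Indeed, take $U\ni y$. The divisor would be the only compact surface in $\varphi^{-1}(U)$, so the flow would preserve it. Hence $Y$ is smooth by theorem \ref{thm:mori}. By the claim again, $w$ has no zeros. The local fields $w$ therefore define a line subbundle $\F_Y\cong L_Y^{-1}$ of $T_Y$.

Finally, $Y$ is rationally connected and $K_{\F_Y}$ is nef. This excludes $\dim Y=1$, and by theorem \ref{thm:brunella} it excludes $\dim Y=2$.
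\end{proof}

\section{Proof of the main results}

We first treat foliations of rank one on threefolds, then those of codimension one, and finally fourfolds.

\subsubsection*{Foliations of rank one}

Let $\F$ be a regular foliation of rank one on a rationally connected threefold $X$. We write $K=K_X$, $L=K_\F$, $c_2=c_2(X)$, and
\[x=L^3,\qquad a=-K\cdot L^2,\qquad b=K^2\cdot L.\]

\begin{lem}\label{lem:identities}
For all $t\in\mathbb R$ and $m\in\mathbb Z$ we have
\begin{align}
(K+tL)^3&=(1+t)\big((1-t+t^2)x+3(1-t)a+3b\big),\label{eq:cube}\\
L\cdot c_2&=-24-(x+2a+b),\label{eq:c2}\\
e(X)&=24+a+b,\label{eq:euler}\\
\chi(K+mL)&=\frac{x}{6}m^3-\frac a4m^2-\frac{x+2a+24}{12}m-1.\label{eq:rr}
\end{align}
\end{lem}

\begin{proof}
Put $D=c_1(N_\F)=L-K$ and $n_2=c_2(N_\F)$. From $c(T_X)=(1-L)(1+D+n_2)$ we get $c_2=n_2-L\cdot D$ and $e(X)=-L\cdot n_2$. By theorem \ref{thm:bott}, $D^3=0$ and $D\cdot n_2=0$.

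The first equality reads $K^3=x+3a+3b$, which gives \eqref{eq:cube}. The second reads $D\cdot c_2=-L\cdot D^2=-(x+2a+b)$. As $K\cdot c_2=-24$, this is \eqref{eq:c2}. Next, $e(X)=-L\cdot c_2-L^2\cdot D$ and $L^2\cdot D=x+a$, which gives \eqref{eq:euler}. Finally, Serre duality and Riemann--Roch give
\[\chi(K+mL)=\frac x6m^3-\frac a4m^2+\frac{b+L\cdot c_2}{12}m-1,\]
and \eqref{eq:rr} follows from \eqref{eq:c2}.
\end{proof}

Most of the work consists in excluding the following situation:
\begin{equation}\tag{$*$}
L\text{ and }K+4L\text{ are nef, and }a\ge0.
\end{equation}

\begin{lem}\label{lem:big}
Under $(*)$, the divisor $L$ is big.
\end{lem}

\begin{proof}
Suppose $x=0$. Then $0\le(K+4L)\cdot L^2=-a$, so $a=0$. Hence $L\cdot(K+sL)^2=b$ for every $s$, and taking $s=4$ shows that $b\ge0$. By \eqref{eq:c2} we have $L\cdot c_2<0$.

Let $H$ be ample and let $\varepsilon>0$ be rational. Then $P=K+8L+\varepsilon H$ is ample. Since $K$ is not nef, $L\not\equiv0$, so $v=L\cdot P^2>0$. Let $\mu_i$ be the slopes of $T_X$ with respect to $\alpha=L\cdot P$. By lemma \ref{lem:slopes}(1), the sum $p$ of the positive ones is at most $4L\cdot\alpha$. Therefore
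\[\sum|\mu_i|=2p+K\cdot\alpha\le(K+8L)\cdot\alpha\le v.\]
By \eqref{eq:hodge} we also have $(K\cdot\alpha)^2\ge bv$. Lemma \ref{lem:c2} now gives $2L\cdot c_2\ge b-v$. As $\varepsilon\to0$ we have $v\to b$, so $L\cdot c_2\ge0$. This is a contradiction.
\end{proof}

By the Kawamata--Viehweg theorem, \eqref{eq:rr} now computes $h^0(K+mL)$ for $m\geq1$. For $m=1$ it equals $(x-5a-36)/12$, so
\begin{equation}\label{eq:kv}
x\ge5a+36.
\end{equation}
For $m=2$ it equals $(7x-8a-30)/6$, which is positive by \eqref{eq:kv}. Thus $K+2L$ is effective.

The next step is the first reduction of adjunction theory (see \cite{BS95}), in the form we need for nef and big divisors. The foliation plays no role on the reduced model.

\begin{lem}\label{lem:reduction}
Under $(*)$, there are a composition $\sigma\colon X\to X'$ of $r\ge0$ blow-ups of points of smooth threefolds, a nef and big divisor $L'$ on $X'$, and a rational number $t\in[1,2]$ with the following properties.
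\begin{enumerate}
\item $K=\sigma^*K_{X'}+2E$ and $L=\sigma^*L'-E$, where $E$ is the sum of the total transforms of the $r$ exceptional planes.
\item $K_{X'}+tL'$ is semiample.
\item If $t>1$, then $K_{X'}+tL'$ vanishes on a $K_{X'}$-negative extremal ray of fiber type. In particular it is not big.
\end{enumerate}
\end{lem}

\begin{proof}
As long as possible, contract an extremal ray of type (b) in theorem \ref{thm:mori} on whose lines the image of $L$ has degree one. This produces $\sigma$ and $L'=\sigma_*L$ satisfying (1). The push-forward of a nef divisor under the blow-up of a point is nef. Hence $L'$ and $K_{X'}+4L'$ are nef, and $L'$ is positive on every $K_{X'}$-negative ray.

If $K_{X'}+L'$ is nef, put $t=1$. Otherwise, for each $K_{X'}$-negative extremal ray $R$ choose a rational curve $C_R$ computing its length. The numbers $l(R)/(L'\cdot C_R)$ take only finitely many values greater than one. Let $t>1$ be the largest, attained at $R$. Then $K_{X'}+tL'$ is nef and vanishes on $R$, and $l(R)\ge2$. If $R$ were birational, it would be of type (b) with $L'\cdot C_R=1$, and we would have contracted it. So $R$ is of fiber type. Its curves cover $X'$ and $K_{X'}+2L'$ is effective, so $t\le2$.

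In both cases (2) follows from the base point free theorem.
\end{proof}

Put $A=\sigma^*(K_{X'}+tL')$. Then
\begin{equation}\label{eq:E}
K+tL=A+(2-t)E,\qquad E^3=r,\qquad E\cdot c_2=0,
\end{equation}
and the product of $E$ with any divisor pulled back from $X'$ is numerically zero. The last equality in \eqref{eq:E} holds because $c_2=\sigma^*c_2(X')$. The next two lemmas contradict each other, and so rule out $(*)$.

\begin{lem}\label{lem:notbig}
Under $(*)$, the divisor $A$ is not big.
\end{lem}

\begin{proof}
Suppose it is. Then $t=1$, so $K+L=A+E$ is big and $(K+L)^3=A^3+r>0$. By \eqref{eq:cube}, $b>-x/3$.

Write the slopes of $T_X$ with respect to $L^2$ as $xm_1\ge xm_2\ge xm_3$. By \eqref{eq:kv}, the sum $m_1+m_2+m_3=a/x$ lies in $[0,1/5)$. Lemma \ref{lem:c2} with $P=L$, together with \eqref{eq:c2}, gives
\[x\sum m_i^2\ \ge\ \frac23b-2L\cdot c_2\ =\ 48+2x+4a+\frac83b\ >\ \frac{10}{9}x.\]
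We now bound $\sum m_i^2$ from above, using lemma \ref{lem:slopes}(2).
\begin{itemize}
\item If $m_3\ge0$, then $\sum m_i^2\le(a/x)^2<1$.
\item If $m_3<0$ and $m_2\le0$, the filtration has a positive term of rank one. So $m_1\le\frac23$. Also $|m_2|+|m_3|\le m_1$, whence $\sum m_i^2\le\frac89$.
\item If $m_3<0<m_2$, it has a positive term of rank two. So $|m_3|\le m_1+m_2\le\frac34$. Moreover $m_1\le\frac23$, because either $m_1=m_2$ or there is a positive term of rank one. Hence
\[\sum m_i^2\le m_1(m_1+m_2)+m_3^2\le\frac12+\frac9{16}=\frac{17}{16}.\]
\end{itemize}
In every case $\sum m_i^2<\frac{10}9$, a contradiction.
\end{proof}

\begin{lem}\label{lem:fibration}
Under $(*)$, the divisor $A$ is big.
\end{lem}

\begin{proof}
Suppose $A^3=0$. By \eqref{eq:E} we have $(K+tL)^3=(2-t)^3r$, so \eqref{eq:cube} gives
\begin{equation}\label{eq:b}
b=\frac{(2-t)^3}{3(1+t)}\,r-\frac{1-t+t^2}{3}\,x+(t-1)a.
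\end{equation}
Since $1\le t\le2$, it follows that $b\ge-x$. By \eqref{eq:c2} and \eqref{eq:E},
\begin{equation}\label{eq:Ac2}
A\cdot c_2=-24(1+t)-t(x+2a+b)<0.
\end{equation}

Let $f\colon X'\to Z$ be the fibration defined by $K_{X'}+tL'$, and let $F$ be a general fiber. Then $-K_F\equiv tL'|_F$ is nef and big. By \eqref{eq:Ac2}, $Z$ is not a point. If $Z$ were a curve, $F$ would be a rational surface, and $A\cdot c_2$ would be a positive multiple of $e(F)>0$. So $Z$ is a surface, $F\cong\PP^1$ and $t\,(L'\cdot F)=2$. Thus $t=2$ or $t=1$.

\smallskip
\emph{Case $t=2$.} The ray of lemma \ref{lem:reduction}(3) is contracted by $f$, so it defines a conic bundle $X'\to S$ over a smooth rational surface. Its curves have even anticanonical degree, so the conic bundle is smooth. Hence $e(X)=2e(S)+2r>0$. But \eqref{eq:b} gives $b=a-x$. By \eqref{eq:euler} and \eqref{eq:kv}, we get $e(X)=24+2a-x<0$, a contradiction.

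\smallskip
\emph{Case $t=1$.} Here $A=K+L-E$, and \eqref{eq:b} gives $6b=r-2x$. Let $T\in|mA|$ be general, with $m$ large and divisible. It is a smooth surface fibered in rational curves over a curve of some genus $g$. So $K_T^2\le8(1-g)\le2e(T)$. As $T^3=0$, the normal bundle sequence of $T$ gives
\[(K^2-2c_2)\cdot T=K_T^2-2e(T)\le0.\]
We have $E\cdot K^2=4r$, so $A\cdot K^2=K^3+b-4r=x+3a+4b-4r$. By \eqref{eq:Ac2}, the inequality $A\cdot K^2\le2A\cdot c_2$ becomes $3x+7a+6b-4r\le-96$, that is,
\begin{equation}\label{eq:many}
3r\ge x+7a+96.
\end{equation}

On the other hand, $E\cdot L^2=r$ and $E^2\cdot L=-r$. Therefore
\[A\cdot L^2=x-a-r,\qquad A^2\cdot L=(K+L)^2\cdot L+r=\frac23x-2a+\frac76r.\]
In particular $0\le A\cdot L^2\le x$. By \eqref{eq:hodge},
\[x\,(A^2\cdot L)\le(A\cdot L^2)^2\le x\,(A\cdot L^2).\]
Thus $A^2\cdot L\le A\cdot L^2$, which reads $13r\le2x+6a$. This contradicts \eqref{eq:many}.
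\end{proof}

\begin{proof}[Proof of theorem \ref{thm:rankone}]
By theorem \ref{thm:bm} we may assume that $K_\F$ is nef. Suppose that $K_X\cdot K_\F^2\le0$, and choose such a pair $(X,\F)$ with $\rho(X)$ minimal.

If $K_\F$ vanished on a $K_X$-negative extremal ray, lemma \ref{lem:trivialray} would give a pair $(Y,\F_Y)$ with $K_{\F_Y}$ nef and $K_Y\cdot K_{\F_Y}^2=K_X\cdot K_\F^2$, against minimality. So $K_\F$ is positive on all these rays. Their lengths are at most four, so $K_X+4K_\F$ is nef by the cone theorem. Thus $(*)$ holds, which is impossible by lemmas \ref{lem:notbig} and \ref{lem:fibration}.
\end{proof}

\begin{rmk}\label{rmk:fake}
Let $S$ be a fake projective plane, and let $X$ be the bundle of tangent lines of $S$. The lifts of the complex geodesics of the ball define a regular foliation $\F$ of rank one on $X$. Its canonical class is the tautological class, which is ample. The threefold $X$ is uniruled and has $H^i(X,\OO_X)=0$ for $i>0$, but it is not rationally connected. Here $(x,a,b)=(6,-6,-12)$, and all the identities of lemma \ref{lem:identities} hold. So these identities cannot by themselves exclude the case $K_X\cdot K_\F^2>0$.
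\end{rmk}

\subsubsection*{Foliations of codimension one}

Now let $\F$ be a regular foliation of codimension one on a rationally connected threefold $X$. We again write $K=K_X$ and $L=K_\F$, and we put $N=N_\F=L-K$. By theorem \ref{thm:bott}, $N^2\equiv0$.

\begin{lem}\label{lem:adjointnef}
If $L$ is nef, then $K+L$ is nef.
\end{lem}

\begin{proof}
It suffices to check this on a $K$-negative extremal ray $R$. We have $N\cdot R>0$, so $N$ is ample on the fibers of the contraction. As $N^2\equiv0$, these fibers have dimension at most one, and $R$ is of type (a) or (d).

If $R$ contains a smooth rational curve $\ell$ with $-K\cdot\ell=1$, then remark \ref{rmk:bott} gives $(K+L)\cdot\ell=N\cdot\ell-2\ge0$.

Otherwise the contraction is a smooth conic bundle $\pi\colon X\to S$ over a rational surface. Put $h=-K_{X/S}$, so that $\pi_*(h^2)\equiv0$. Write $N\equiv\lambda h+\pi^*B$. Then $\lambda\ge1$ because $L$ is nef, and $0\equiv\pi_*(N^2)\equiv4\lambda B$. Hence $L\equiv(\lambda-1)h+\pi^*K_S$. If $\lambda=1$, then $K_S$ is nef. If $\lambda>1$, then $\pi_*(L^2)\equiv4(\lambda-1)K_S$ is nef. Both are impossible on a rational surface.
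\end{proof}

The last part of the next proof constructs the first terms of a Godbillon--Vey sequence of $\F$, with control of their poles.

\begin{prop}\label{prop:codimone}
If $L$ is nef and $-K$ is pseudo-effective, then $-K$ is nef.
\end{prop}

\begin{proof}
Let $H$ be ample. Since $N^2\equiv0$, we have $(K+L)^2\equiv4K\cdot L$. The left side has nonnegative $H$-degree by lemma \ref{lem:adjointnef}, and the right side has nonpositive $H$-degree. Using $N^2\equiv0$ again, we obtain
\[H\cdot K\cdot L=0,\qquad H\cdot K^2=-H\cdot L^2.\]
If $H\cdot L^2=0$, then $K$ and $L$ are linearly dependent in $N^1(X)_{\mathbb R}$, by the Hodge index theorem. As $K+L$ is nef and $K$ is not, $L\not\equiv0$ and $K$ is a negative multiple of $L$. So $-K$ is nef. We now assume $H\cdot L^2>0$ and derive a contradiction.

Let $-K\equiv P+\Delta$ be the divisorial Zariski decomposition \cite[Chapter III]{Nak04}. Here $\Delta$ is effective and $P$ lies in the closed movable cone, so $H\cdot P^2\ge0$. From $H\cdot K\cdot L=0$ we get $H\cdot L\cdot P=0$, and $H\cdot L\cdot\Xi=0$ for each component $\Xi$ of $\Delta$. The Hodge index theorem then gives $P\equiv0$ and $H\cdot\Xi^2<0$. By remark \ref{rmk:bott}, no component of $\Delta$ is invariant. Since $-K$ is a rational class, we may take $\Delta\equiv-K$ to have rational coefficients.

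Put $Z_j=\lfloor j\Delta\rfloor$. We claim that
\begin{equation}\label{eq:vanishing}
H^1\big(X,N^{-j}(Z_j)\big)=0\qquad\text{for }j=1,2.
\end{equation}
Let $S\in|mH|$ be general, with $m\gg0$. By Serre vanishing and duality, the group injects into $H^1(S,N^{-j}(Z_j)|_S)$. We have $jN-Z_j\equiv jL+\{j\Delta\}$, and $L|_S$ is nef and big. The divisor $\{j\Delta\}|_S$ has coefficients less than one, so its multiplier ideal is trivial outside a finite set. Nadel's theorem \cite[Theorem 9.4.8]{Laz04} therefore gives $H^1(S,K_S+(jN-Z_j)|_S)=0$, and \eqref{eq:vanishing} follows by duality.

Choose local submersions $f_i$ defining $\F$, and write $df_i=g_{ik}\,df_k$. The $g_{ik}$ are transition functions of $N$ and are constant along the leaves. So $(d\log g_{ik})$ is a cocycle with values in $N^{-1}\subset\Omega^1_X$. By \eqref{eq:vanishing} for $j=1$, after refining the cover we can write
\[d\log g_{ik}=u_i\,df_i-u_k\,df_k,\]
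where the $u_i$ are local sections of $\OO_X(Z_1)$. The forms $du_i\wedge df_i$ agree on overlaps. Their poles are bounded by $2Z_1\le Z_2$. Identifying the subbundle $\Omega_X^1\wedge N^{-1}\subset\Omega^2_X$ with $\F^*\otimes N^{-1}$, we obtain a global section $\eta$ of $\F^*\otimes N^{-1}(Z_2)$. Consider the exact sequence
\[0\to N^{-2}(Z_2)\to\Omega^1_X\otimes N^{-1}(Z_2)\to\F^*\otimes N^{-1}(Z_2)\to0.\]
By \eqref{eq:vanishing} for $j=2$, the section $\eta$ lifts to a map $N(-Z_2)\to\Omega^1_X$. The class $N-Z_2\equiv K+L+\{2\Delta\}$ is pseudo-effective by lemma \ref{lem:adjointnef}. Since $X$ is rationally connected, this map is zero, and so $\eta=0$.

Thus each $u_i$ is constant along the leaves, and its polar divisor is invariant. No component of $\Delta$ is invariant, so the $u_i$ are holomorphic. Then $(d\log g_{ik})$ is a coboundary in $\Omega^1_X$, which means that $N\equiv0$. This contradicts $H\cdot L\cdot N=H\cdot L^2>0$.
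\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $\F$ be a regular foliation on $X$. Ranks zero and three are trivial.

Suppose $\F$ has rank one. If $K_\F$ were nef, then $K_X\cdot K_\F^2\le0$, because $-K_X$ is pseudo-effective. So the first alternative of theorem \ref{thm:rankone} holds.

Suppose $\F$ has rank two. By theorem \ref{thm:figueredo}, it is enough to show that $K_\F$ is not pseudo-effective. If it were, theorem \ref{thm:spicer} would give a birational morphism $X\to Y$ and a regular foliation $\G$ on $Y$ with $K_\G$ nef. The threefold $Y$ is rationally connected and $-K_Y$ is pseudo-effective, so $-K_Y$ is nef by proposition \ref{prop:codimone}. By theorem \ref{thm:figueredo} the leaves of $\G$ are rational surfaces. This contradicts the nefness of $K_\G$.
\end{proof}

\subsubsection*{Fourfolds}

\begin{proof}[Proof of theorem \ref{thm:fourfold}]
By theorem \ref{thm:bm}, it suffices to show that $L=K_\F$ is not nef. Suppose it is. Write $c_i=c_i(X)$, $n_i=c_i(N_\F)$ and $D=n_1=L+c_1$. Then
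\[c_2=n_2-LD,\qquad c_3=n_3-Ln_2,\qquad c_4=-Ln_3,\]
and theorem \ref{thm:bott} gives $D^4=D^2n_2=n_2^2=Dn_3=0$.

Since $L$ and $c_1$ are nef and $(L+c_1)^4=0$, every monomial of degree four in $L$ and $c_1$ vanishes. Hence $(L+c_1)^2c_2=D^2n_2=0$. By theorem \ref{thm:ou}, each of $L^2c_2$, $Lc_1c_2$ and $c_1^2c_2$ is then zero. The same follows with $n_2$ in place of $c_2$. Therefore
\[c_2^2=(n_2-LD)^2=0,\qquad c_1c_3=(D-L)(n_3-Ln_2)=-Ln_3=c_4.\]
Riemann--Roch now gives
\[720\,\chi(\OO_X)=-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4=0,\]
whereas $\chi(\OO_X)=1$.
\end{proof}

\begin{thebibliography}{DPPT26}

\bibitem[BB72]{BB72} P.~Baum and R.~Bott, \emph{Singularities of holomorphic foliations}, J. Differential Geom. 7 (1972), 279--342.

\bibitem[BS95]{BS95} M.~C.~Beltrametti and A.~J.~Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.

\bibitem[BM16]{BM16} F.~Bogomolov and M.~McQuillan, \emph{Rational curves on foliated varieties}, in: Foliation theory in algebraic geometry, Simons Symposia, Springer, 2016, 21--51.

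\bibitem[Bru97]{Bru97} M.~Brunella, \emph{Feuilletages holomorphes sur les surfaces complexes compactes}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 569--594.

\bibitem[CP19]{CP19} F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019), 1--49.

\bibitem[CS26]{CS26} P.~Cascini and C.~Spicer, \emph{MMP for smooth co-rank one foliations}, arXiv:2610.16727.

\bibitem[Dru17a]{Dru17a} S.~Druel, \emph{Regular foliations on weak Fano manifolds}, Ann. Fac. Sci. Toulouse Math. 26 (2017), 207--217.

\bibitem[Dru17b]{Dru17b} S.~Druel, \emph{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. 369 (2017), 7765--7787.

\bibitem[DPPT26]{DPPT26} S.~Druel, J.~V.~Pereira, B.~Pym and F.~Touzet, \emph{Bondal's conjecture in dimension five}, arXiv:2606.03424.

\bibitem[Fig21]{Fig21} J.~P.~Figueredo, \emph{Codimension one regular foliations on rationally connected threefolds}, arXiv:2110.09617.

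\bibitem[H\"or07]{Hor07} A.~H\"oring, \emph{Uniruled varieties with split tangent bundle}, Math. Z. 256 (2007), 465--479.

\bibitem[H\"or12]{Hor12} A.~H\"oring, \emph{On a conjecture of Beltrametti and Sommese}, J. Algebraic Geom. 21 (2012), 721--751.

\bibitem[KST07]{KST07} S.~Kebekus, L.~Sol\'a Conde and M.~Toma, \emph{Rationally connected foliations after Bogomolov and McQuillan}, J. Algebraic Geom. 16 (2007), 65--81.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lan04]{Lan04} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Miy87]{Miy87} Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, in: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 449--476.

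\bibitem[Mor82]{Mor82} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982), 133--176.

\bibitem[Nak04]{Nak04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[Ou23]{Ou23} W.~Ou, \emph{On generic nefness of tangent sheaves}, Math. Z. 304 (2023); arXiv:1703.03175.

\bibitem[Spi20]{Spi20} C.~Spicer, \emph{Higher-dimensional foliated Mori theory}, Compos. Math. 156 (2020), 1--38.

\end{thebibliography}

\end{document}
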